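\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
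\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\newcommand{\defn}[1]{\emph{#1}}

\title[Simple commutative algebras]{Simple commutative algebras in \\ semi-simple pre-Tannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Snowden showed that simple commutative algebras in the Delannoy category are \'etale. We prove three general theorems of this kind, in the spirit of work of Snowden and Snyder that turns information about Adams operations into algebraic structure. Theorem~A says that simple commutative algebras are \'etale in the semi-simple categories attached to oligomorphic groups. This is unconditional in positive characteristic; in characteristic~0 it needs an arithmetic hypothesis on the measure, which we verify for several families. Theorem~B is a Nullstellensatz for these categories. Theorem~C says that in any semi-simple pre-Tannakian category of characteristic $p$, whatever its growth, a simple commutative algebra is exact, and is \'etale precisely when the $p$th Adams operation fixes it.
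\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simple commutative algebra in the category of complex representations of a finite group is the algebra of functions on a transitive set. Thus it is \'etale, and its modules form a semi-simple tensor category. Two problems arise when one passes to semi-simple pre-Tannakian categories: (a) If the category comes from an oligomorphic group, are its simple commutative algebras \'etale? (b) For an arbitrary category, are they at least exact? As far as we know, beyond moderate growth these have been answered only for particular categories. We solve both problems in positive characteristic. In characteristic~0 we solve the first under a hypothesis on the measure, and leave the second open.

\subsection{Simple algebras}

Let $\cC$ be a semi-simple pre-Tannakian category over an algebraically closed field $k$, and let $K$ be a commutative algebra in $\cC$; our conventions are in \S \ref{ss:terms}. One says that $K$ is \defn{simple} if it has exactly two ideals, \defn{\'etale} if its trace pairing is perfect, and \defn{exact} if the category of $K$-modules is semi-simple. When $K$ is simple and exact, its modules form a new pre-Tannakian category, which one thinks of as the representations of a finite index subgroup.

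Etingof and Ostrik conjectured that simple algebras in finite tensor categories are exact \cite{EO}, and this was proved by Coulembier, Stroi\'nski, and Zorman \cite{CSZ}. Rigidity and exactness theorems for categories of moderate growth can be found in \cite{EP, CS, CFNO}. The growth assumption matters in this work: Coulembier and Sherman give examples showing that commutative algebra is worse behaved without it \cite{CS}.

In super-exponential growth, progress has been made one category at a time. Sciarappa \cite{Sciarappa} and Harman--Kalinov \cite{HK} classified the simple commutative algebras in Deligne's category $\uRep(\fS_t)$, by interpolating from finite symmetric groups. Etingof and Snowden \cite{ES} treated the Delannoy category of \cite{HSS} and some categories built from it. Interpolation is not available there, and their argument is tailored to that category.

\subsection{Oligomorphic categories}

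Harman and Snowden \cite{HS1} attach a tensor category to a pro-oligomorphic group $G$ with a $k$-valued measure $\mu$. We write $\uRep(G,\mu)$ for its Karoubi envelope; see \S \ref{ss:measures}. Every semi-simple pre-Tannakian category whose objects are subquotients of \'etale algebras has this form \cite[Corollary~1.4]{HS2}. In \S \ref{ss:good} we define what it means for $\mu$ to be \defn{arithmetic}. Roughly, it means that $\mu$, together with any finite list of scalars, can be reduced modulo some prime.

\begin{maintheorem} \label{thm:A}
Suppose that $\cC=\uRep(G,\mu)$ is a semi-simple pre-Tannakian category, and that one of the following holds:
\begin{enumerate}[(i)]
\item $k$ has positive characteristic.
\item $G$ is oligomorphic and $\mu$ is arithmetic.
\end{enumerate}
Then every simple commutative algebra in $\cC$ is \'etale.
\end{maintheorem}

Condition (ii) holds for every integer-valued measure, and so for the Delannoy category. It also holds, for all values of the parameter, for Deligne's $\uRep(\fS_t)$, for Knop's $\uRep(\mathbf{GL}_t(\bF_q))$ \cite{Knop}, and for the one-parameter family of arboreal categories of Nekrasov and Snowden \cite{NS}. See \S \ref{ss:examples}.

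By \cite[Theorem~6.1]{HS2}, the \'etale algebras in $\cC$ correspond to the sets acted on by a group $\pi$, the oligomorphic fundamental group of $\cC$. Theorem~\ref{thm:A} therefore classifies the simple commutative algebras: they correspond to the transitive $\pi$-sets. We do not address when one can take $\pi=G$.

Theorem~\ref{thm:A} has consequences for algebras that are not simple. Write $\sC(X)$ for the \'etale algebra attached to a $G$-set $X$, and put $\Gamma=\Hom(\bone,-)$.

\begin{maintheorem} \label{thm:B}
Let $\cC$ be as in Theorem~\ref{thm:A} and let $A$ be a commutative algebra in $\cC$. Then $A$ has an ideal $N$ with the following properties:
\begin{enumerate}[(a)]
\item $A/N$ embeds in an \'etale algebra.
\item For every $G$-set $X$, the nilradical of the ring $\Gamma(A \otimes \sC(X))$ is $\Gamma(N \otimes \sC(X))$.
\end{enumerate}
In particular, $A$ embeds in an \'etale algebra if and only if all of these rings are reduced.
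\end{maintheorem}

One cannot ask for $A/N$ itself to be \'etale. In the Delannoy category, the subalgebra $\bone \oplus L_{\bullet}$ of $\sC(\bR)$ is not even self-dual.

\subsection{General semi-simple categories} \label{ss:general}

Suppose $k$ has characteristic $p$. For an object $X$, let $\sigma$ be the cyclic shift on $X^{\otimes p}$, and put
\begin{displaymath}
\Psi^p(X) = \ker(\sigma-1)/\im(1+\sigma+\cdots+\sigma^{p-1}).
\end{displaymath}
This is a form of Ostrik's Frobenius functor \cite{Ostrik}, and it plays the part of the $p$th Adams operation. For a representation of a group it is the Frobenius twist, which has Brauer character $g \mapsto \chi(g^p)$. For $p=2$ its class is $[\Sym^2 X]-[\bigwedge^2 X]$.

\begin{maintheorem} \label{thm:C}
Let $\cC$ be any semi-simple pre-Tannakian category in characteristic $p>0$, and let $K$ be a simple commutative algebra in $\cC$. Then:
\begin{enumerate}[(a)]
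\item $K$ is exact. Its modules form a semi-simple pre-Tannakian category.
\item The following are equivalent: $K$ is \'etale; the objects $\Psi^p(K)$ and $K$ are isomorphic; $\bone$ has multiplicity one in $\Psi^p(K)$.
\end{enumerate}
\end{maintheorem}

Thus \'etaleness of a simple algebra can be read off from its class in the Grothendieck group. Two familiar examples mark the limits of these results.
\begin{itemize}
\item In characteristic $p$, the group algebra of $\bZ/p$ is a simple algebra in the category of $\bZ/p$-graded vector spaces. It is not \'etale, so ``exact'' cannot be improved to ``\'etale'' in Theorem~\ref{thm:C}(a).
\item In characteristic~0, the coordinate ring of $\mathbf{OSp}(1|2)/\mathbf{Sp}(2)$ is a simple algebra of dimension~0 in a semi-simple category. So Theorem~\ref{thm:A} really uses that $\cC$ comes from an oligomorphic group.
\end{itemize}
What remains in characteristic~0 is the following; see also \S \ref{s:char0}.

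\begin{question} \label{q:char0}
Does Theorem~\ref{thm:C}(a) hold in characteristic~0? Does Theorem~\ref{thm:A} hold for measures that are not arithmetic?
\end{question}

\subsection{Outline of proofs}

The idea that an Adams condition can yield an \'etale algebra comes from Snowden and Snyder \cite[\S 3.4, \S 4.1]{SS}. From a suitable object $X$ fixed by the second Adams operation, they extract a product $m$ and a coproduct $\delta$, form $\gamma=(\id \otimes m)(\delta \otimes \id)$, and compute the trace of $\gamma$ with and without the swap of the two factors. The Adams condition restricts how $X^{\otimes 2}$ decomposes, and so these traces determine the dimension of $X$. This is how they arrive at an \'etale algebra.

Our proofs involve a loosely analogous comparison on a $p$-fold tensor power. A simple algebra $K$ is a Frobenius algebra, and it is \'etale exactly when its dimension $d$ is non-zero. For it, $\gamma$ is multiplication by an invariant $D_2$ of $K^{\otimes 2}$, and there is a similar invariant $D_p$ of $K^{\otimes p}$. Two natural functionals take the values $1$ and $1$ on the unit of $K^{\otimes p}$, and the values $1$ and $d^{p-1}$ on $D_p$. In characteristic $p$ these numbers depend only on classes in $\Gamma(\Psi^p K)$. If this space is a line, then $d^{p-1}=1$. That is the main implication in Theorem~\ref{thm:C}(b). For Theorem~\ref{thm:C}(a) we let $D_p$ act on the $p$th power of a module, and compare traces with and without $\sigma$.

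For Theorem~\ref{thm:A}, the point is that $\Psi^p$ fixes $\sC(X)$. Concretely, a $\sigma$-invariant integral over $X^p$ is congruent modulo $p$ to the integral over the diagonal. In this form the argument needs no semi-simplicity, so it survives reduction from characteristic~0 and gives $d^{p-1} \equiv 1$. Theorem~\ref{thm:B} is then a formal consequence.

\begin{remark}
Several other ingredients are borrowed. Nilpotence of $\sigma-1$ is used in \cite[Lemma~2.2]{EHO} to show that dimensions lie in $\bF_p$. Harman and Snowden reduce measures modulo primes to show that nilpotent matrices have trace zero, and our arithmetic hypothesis is in the spirit of their condition (P) \cite{HS1}. The scalar $z$ in \S \ref{ss:trace} comes from Higman's criterion for projectivity, and it plays the role of the zig-zag morphism of Etingof and Penneys \cite{EP}.
\end{remark}

\subsection{Tensor category terminology} \label{ss:terms}

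Throughout, $k$ is algebraically closed, and tensor categories are additive, $k$-linear, and symmetric. We call one \defn{pre-Tannakian} if it is rigid and abelian, has objects of finite length and finite dimensional $\Hom$ spaces, and satisfies $\End(\bone)=k$. In such a category nilpotent endomorphisms have trace zero; if it is semi-simple, then simple objects have non-zero dimension (see \cite[\S 3, \S 5]{Deligne}). From now on, \defn{algebra} means commutative, associative, unital algebra. Algebras and modules are objects of the category, never ind-objects.

\subsection{Notation}

The following symbols recur:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$\Gamma$] the invariants functor $\Hom(\bone,-)$
\item[$\sigma$] the cyclic shift on a $p$-fold product
\item[$K$, $d$] a simple (or connected Frobenius) algebra, and its dimension
\item[$m_n$, $\delta_n$] the $n$-fold product and coproduct of $K$
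\item[$D_n$] the invariant $\delta_n(1)$ of $K^{\otimes n}$
\item[$G(B)$] the subgroup of $G$ fixing each point of a finite set $B$
\end{description}

\section{Frobenius algebras} \label{s:frob}

This section describes the structure carried by a simple algebra and computes some traces. The characteristic is arbitrary. We sometimes write formulas with elements, as in \cite[\S 2.3]{HS2}. Each one abbreviates an equality of morphisms built from the structure maps, duality, and the symmetry.

\subsection{First properties}

We isolate what we need from simplicity, in a form that makes sense without abelianness.

\begin{definition}
Consider a rigid tensor category with $\End(\bone)=k$. A \defn{connected Frobenius algebra} is an algebra $K$ with a map $\epsilon \colon K \to \bone$ such that:
\begin{enumerate}[(a)]
\item $\Gamma(K)$ is spanned by the unit $1$.
\item $\epsilon(1)=1$.
\item The pairing $(a,b) \mapsto \epsilon(ab)$ is perfect.
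\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:simple-frob}
A simple algebra $K$ in a semi-simple pre-Tannakian category is a connected Frobenius algebra.
\end{proposition}

\begin{proof}
The annihilator of a non-zero element of $\Gamma(K)$ is a proper ideal, and so vanishes. Thus $\Gamma(K)$ is a finite dimensional domain over $k$, and equals $k$. By semi-simplicity, the unit $\bone \to K$ has a retraction $\epsilon$. The kernel of the resulting map $K \to K^*$ is an ideal that does not contain $1$, so this map is injective. Since $K$ and $K^*$ have the same length, it is an isomorphism.
\end{proof}

Fix a connected Frobenius algebra $K$, of dimension $d$, and identify it with its dual. Let $m_n \colon K^{\otimes n} \to K$ be multiplication, let $\delta_n \colon K \to K^{\otimes n}$ be its dual, and put $D_n=\delta_n(1)$. Thus $D_2$ is the copairing. Dualizing the algebra axioms shows that $\delta_2$ is a cocommutative and coassociative coproduct with counit $\epsilon$, and that the $\delta_n$ are its iterates. Moreover, $\delta_n$ is $K^{\otimes n}$-linear, where $K^{\otimes n}$ acts on $K$ through $m_n$. In particular, $D_n$ is invariant under $\fS_n$.

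\begin{proposition} \label{prop:frob}
The following hold:
\begin{enumerate}[(a)]
\item Every map $K \to \bone$ is a multiple of $\epsilon$.
\item $m_n \delta_n=d^{n-1} \cdot \id_K$.
\item $K$ is \'etale if and only if $d \ne 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Self-duality gives $\Hom(K,\bone) \cong \Gamma(K)=k$, which is (a). The map $m_2 \delta_2$ is multiplication by $m_2(D_2) \in \Gamma(K)$. This is a scalar, and applying $\epsilon$ shows that the scalar is $d$. Iterating gives (b). Finally, the trace of multiplication by $a$ is $\epsilon(m_2 \delta_2(a))=d\epsilon(a)$. So the trace pairing is $d$ times a perfect pairing.
\end{proof}

Pairing the invariants $1^{\otimes n}$ and $D_n$ with the functionals $\epsilon^{\otimes n}$ and $\epsilon m_n$, we obtain four numbers:
\begin{equation} \label{eq:four}
\epsilon^{\otimes n}(1^{\otimes n}) = \epsilon^{\otimes n}(D_n) = \epsilon m_n(1^{\otimes n}) = 1, \qquad
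\epsilon m_n(D_n) = d^{n-1}.
\end{equation}

\subsection{\'Etale algebras}

Products and tensor products of \'etale algebras are \'etale, since their trace pairings are the sums and tensor products of those of the factors. We need one more standard fact.

\begin{lemma} \label{lem:etale}
Let $E$ be an \'etale algebra in a semi-simple pre-Tannakian category. Then $\Gamma(E)$ is a product of copies of $k$, and multiplication by a primitive idempotent of $\Gamma(E)$ has non-zero trace.
\end{lemma}

\begin{proof}
By semi-simplicity, the trace pairing restricts to a perfect pairing on $\Gamma(E)$. Nilpotent elements lie in its radical, so $\Gamma(E)$ is reduced. The primitive idempotents then form an orthogonal basis, and each pairs with itself to give its trace.
\end{proof}

\subsection{A trace formula} \label{ss:trace}

Let $M$ be a $K$-module with $\End_K(M)=k$. Let $c$ be an endomorphism of the underlying object with $\tr(c)=1$. Write $D_2=\sum x \otimes y$, and define
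\begin{displaymath}
s \colon M \to K \otimes M, \qquad s(v)=\sum x \otimes c(yv).
\end{displaymath}
Since $(1 \otimes a)D_2=(a \otimes 1)D_2$, this is a map of $K$-modules to the free module on $M$. Following it by the action map gives an element of $\End_K(M)$, that is, a scalar $z$. In other words,
\begin{equation} \label{eq:z}
\sum x \circ c \circ y = z \cdot \id_M.
\end{equation}
If $z \ne 0$ then $M$ is a summand of $K \otimes M$.

The invariant $D_n$ acts on $M^{\otimes n}$. Put $F_n=c^{\otimes n} \circ D_n$, and note that $F_n$ commutes with $\fS_n$.

\begin{proposition} \label{prop:trace}
If $g \in \fS_n$ has $r$ cycles then $\tr(gF_n)=z^{n-r}$, where $0^0=1$.
\end{proposition}

\begin{proof}
For $\ell \ge 1$, let $\lambda_{\ell} \colon K \to \bone$ be the composition of $\delta_{\ell}$ with the map
\begin{displaymath}
a_1 \otimes \cdots \otimes a_{\ell} \mapsto \tr(c\, a_1\, c\, a_2 \cdots c\, a_{\ell}),
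\end{displaymath}
where the trace is taken on $M$. We have $\lambda_1(1)=\tr(c)=1$, and so $\lambda_1=\epsilon$ by Proposition~\ref{prop:frob}(a). If $\delta_{\ell}(a)=\sum a_1 \otimes \cdots \otimes a_{\ell}$, then
\begin{displaymath}
\delta_{\ell+1}(a)=\sum a_1 \otimes \cdots \otimes a_{\ell} x \otimes y.
\end{displaymath}
Thus \eqref{eq:z} gives $\lambda_{\ell+1}=z\lambda_{\ell}$, and so $\lambda_{\ell}=z^{\ell-1}\epsilon$.

Let $\ell_1, \ldots, \ell_r$ be the cycle lengths of $g$. The trace of $g \circ (f_1 \otimes \cdots \otimes f_n)$ is the product, over the cycles of $g$, of the traces of the compositions of the $f_i$ along the cycles. Also, $D_n$ is symmetric and equal to $(\delta_{\ell_1} \otimes \cdots \otimes \delta_{\ell_r})(D_r)$. Therefore
\begin{displaymath}
\tr(gF_n) = (\lambda_{\ell_1} \otimes \cdots \otimes \lambda_{\ell_r})(D_r) = z^{n-r} \epsilon^{\otimes r}(D_r) = z^{n-r}. \qedhere
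\end{displaymath}
\end{proof}

\section{Oligomorphic categories} \label{s:oligo}

We now recall the construction of \cite{HS1}, introduce arithmetic measures, and give examples.

\subsection{Measures} \label{ss:measures}

A permutation group $(G,\Omega)$ is \defn{oligomorphic} if it has finitely many orbits on each $\Omega^n$. The subgroups $G(B)$, for finite $B \subset \Omega$, generate a topology on $G$. Pro-oligomorphic groups (called admissible in \cite{HS2}) are essentially inverse limits of these. If $U$ is an open subgroup of such a group, a \defn{$U$-set} will always have open stabilizers and finitely many orbits.

A measure assigns a value $\mu(Y) \in k$ to each $U$-set $Y$, for each open subgroup $U$. It is unchanged by isomorphism, by conjugation, and by shrinking $U$. It is additive, it gives a point the value~1, and it is multiplicative in fibrations of transitive sets. The integral of a $U$-invariant function $f$ on $Y$ is $\sum_O f(O) \mu(O)$, summed over the $U$-orbits. Integrals satisfy Fubini's theorem.

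The tensor category $\uPerm(G,\mu)$ has an object $\sC(X)$ for each $G$-set $X$. A morphism $\sC(X) \to \sC(Y)$ is a $G$-invariant function on $Y \times X$, which we call a \defn{kernel}, and composition is given by
\begin{displaymath}
(gf)(z,x)=\int_Y g(z,y) f(y,x)\, dy.
\end{displaymath}
Direct sums and tensor products come from disjoint unions and products of sets. In particular, both $\Gamma(\sC(X))$ and $\Hom(\sC(X),\bone)$ consist of the invariant functions on $X$. Pointwise multiplication makes $\sC(X)$ an \'etale algebra. We let $\uRep(G,\mu)$ be the Karoubi envelope of $\uPerm(G,\mu)$.

\subsection{Good primes} \label{ss:good}

Fix a $G$-set $\Omega$. An \defn{$\Omega$-set} is a finite disjoint union of powers of $\Omega$. A \defn{basic set} is an orbit of some $G(B)$ on some $\Omega^n$.

\begin{definition} \label{defn:good}
Let $R$ be a subring of $k$ containing the measures of all basic sets. A prime ideal $\fp$ of $R$ is \defn{good} if:
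\begin{enumerate}[(a)]
\item $\fp$ contains a prime number $p$.
\item $\mu(O) \in \fp$ for every basic set $O \subset (\Omega^n)^p$ that is stable under the cyclic shift $\sigma$ and is not contained in the diagonal.
\end{enumerate}
We say that $\mu$ is \defn{arithmetic} (with respect to $\Omega$) if every finite subset of $k$ lies in such a ring $R$ having a good prime.
\end{definition}

When $G$ is oligomorphic, we take $\Omega$ to be the set on which it is given to act.

\begin{remark} \label{rmk:automatic}
The shift acts freely on a set $O$ as in (b), so $\mu(O)=p \cdot \mu(O/\sigma)$. Hence if $R$ contains all values of $\mu$, then (b) follows from (a).
\end{remark}

Fix $R$ and a good prime $\fp$ containing $p$. We write $\equiv$ for congruence modulo $\fp$. The $R$-valued kernels between $\Omega$-sets are closed under tensor products. They are also closed under composition, since the integral defining a composition is an $R$-linear combination of measures of basic sets. The next lemma expresses the fact that the $p$th Adams operation fixes $\sC(X)$.

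\begin{lemma} \label{lem:congruence}
Let $X$ be an $\Omega$-set and let $B \subset \Omega$ be finite.
\begin{enumerate}[(a)]
\item If $\varphi \colon X^p \to R$ is invariant under $G(B)$ and $\sigma$, then
\begin{displaymath}
\int_{X^p} \varphi \equiv \int_X \varphi(x,\ldots,x)\, dx.
\end{displaymath}
\item If $f \colon X \to R$ is invariant under $G(B)$, then $\big( \int_X f \big)^p \equiv \int_X f^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G(B)$-orbits on $X^p$ are basic sets. The shift permutes them, preserving their measures and the values of $\varphi$. The orbits that it moves thus contribute a multiple of $p$ to the integral. An orbit that it preserves lies in $(\Omega^n)^p$ for a single component $\Omega^n$ of $X$. Such an orbit either lies in the diagonal or has measure in $\fp$. This proves (a), and (b) is the case $\varphi=f^{\otimes p}$.
\end{proof}

\subsection{Examples} \label{ss:examples}

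The first examples need no knowledge of the group. We use Cassels' embedding theorem \cite{Cassels}: if $L$ is a finitely generated field of characteristic~0 and $S \subset L^{\times}$ is finite, then for infinitely many $p$ there is an embedding $L \to \bQ_p$ taking $S$ into $\bZ_p^{\times}$.

\begin{proposition} \label{prop:arith}
A measure $\mu$ is arithmetic, with respect to any $\Omega$, in each of the following cases:
\begin{enumerate}[(a)]
\item $k$ has positive characteristic.
\item $k$ has characteristic~0, and the values of $\mu$ lie in the ring generated by a finite set $S_0$ under the ring operations and the operations $x \mapsto \binom{x}{n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take $R=k$ and $\fp=0$, and apply Remark~\ref{rmk:automatic}. For (b), let $S \subset k$ be finite. Embed $\bQ(S \cup S_0)$ in some $\bQ_p$ so that $S \cup S_0$ lands in $\bZ_p$. Let $R$ and $\fp$ be the inverse images of $\bZ_p$ and $p\bZ_p$. As $\bZ_p$ is closed under binomial coefficients, $R$ contains all values of $\mu$, and Remark~\ref{rmk:automatic} applies.
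\end{proof}

Case (b) includes the Delannoy measure, whose values are integers. It also includes the measure defining $\uRep(\fS_t)$, whose values are integer-valued polynomials in $t$. In the next two examples, $k$ has characteristic~0.

Let $\Omega$ be a vector space of countably infinite dimension over $\bF_q$, let $G$ be its automorphism group, and let $T \in k^{\times}$. Suppose that $B$ spans a space of dimension $r$, and that $B$ and a tuple together span a space of dimension $s$. Knop's category \cite{Knop} comes from the measure that gives the $G(B)$-orbit of this tuple the value $\prod_{i=r}^{s-1}(T-q^i)$.

\begin{proposition}
This measure is arithmetic.
\end{proposition}

\begin{proof}
Let $R$ be generated by $T^{\pm 1}$, $q^{-1}$, and a given finite set. In a finitely generated domain of characteristic~0, the equation $u+v=1$ has only finitely many solutions in units \cite{Lang}. So $1-q^N/T$ fails to be a unit for some $N$, and lies in a maximal ideal $\fp$. The field $R/\fp$ is finite, say of characteristic $p$, and thus $T \equiv q^N$ for arbitrarily large $N$. For such $N$, the measure of a basic set $O$ is congruent to the size of the corresponding orbit for the space $\bF_q^N$. If $O$ is as in Definition~\ref{defn:good}(b), then $\sigma$ acts freely on that finite orbit, so its size is divisible by $p$.
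\end{proof}

Now let $\Omega$ be the homogeneous tree of \cite{NS}. Every finite subset $A \subset \Omega$ is the set of leaves of a finite tree without vertices of valence two. We call its other vertices \defn{nodes}, and write $v(x)$ for the valence of a node. For $t \ne 1$, put $\nu(\emptyset)=1$, and for non-empty $A$ put
\begin{displaymath}
\nu(A) = \pm \frac{t}{(t-1)^{|A|}} \prod_{\text{nodes } x} (t-2)(t-3) \cdots (t-v(x)+1).
\end{displaymath}
The sign will not matter. The arboreal measure gives the $G(B)$-orbit of a tuple with set of entries $A$ the value $\nu(A \cup B)/\nu(B)$. Common factors are cancelled formally, so that this lies in $\bZ[t,(t-1)^{-1}]$.

\begin{proposition}
The arboreal measure is arithmetic.
\end{proposition}

\begin{proof}
As before, choose $R$ and $\fp$ from an embedding into $\bQ_p$, with $p$ odd, so that $R$ contains $t$, $(t-1)^{-1}$, and the given finite set. Let $O$ be as in Definition~\ref{defn:good}(b), and let $A$ be the set of entries of one of its points. Since $O$ is stable under $\sigma$, the tree on $A \cup B$ has an automorphism of order $p$ fixing $B$. As $p$ is odd, this automorphism fixes a vertex. It therefore fixes a node $x$ at which it cyclically permutes $p$ branches, and these branches do not meet $B$.

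Let $r$ be the number of branches at $x$ that meet $B$, so that $v(x) \ge r+p$. We claim that $\mu(O)$ is divisible in $R$ by $\prod_{i=r}^{r+p-1}(t-i)$. If $r \ge 3$, then $x$ is a node of valence $r$ in the tree on $B$, and the claim is immediate from the formula. If $r \le 2$, then $x$ is not a node of that tree, so all of its factors survive. In this case we also use that $t-1$ is a unit, and that the factor $t$ survives when $r=0$, as $B$ is then empty. Since $R/\fp=\bF_p$, the product in the claim lies in $\fp$.
\end{proof}

\section{The main theorems} \label{s:main}

We first prove a statement about Frobenius algebras, from which Theorems~\ref{thm:A} and~\ref{thm:B} follow. We then turn to Theorem~\ref{thm:C}.

\subsection{The key result}

The following theorem does not assume that $\uRep(G,\mu)$ is abelian.

\begin{theorem} \label{thm:key}
Suppose $\mu$ is arithmetic with respect to $\Omega$. Let $K$ be a connected Frobenius algebra in $\uRep(G,\mu)$ whose underlying object is a summand of $\sC(X)$, for some $\Omega$-set $X$. Then $K$ has non-zero dimension.
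\end{theorem}

The proof occupies the rest of this subsection. Choose $\iota \colon K \to \sC(X)$ and $\rho \colon \sC(X) \to K$ with $\rho \iota=\id_K$. Consider the five kernels
\begin{displaymath}
e=\iota \rho, \qquad u=\iota(1), \qquad w=\epsilon \rho, \qquad
\iota m_2 (\rho \otimes \rho), \qquad (\iota \otimes \iota) \delta_2 \rho.
\end{displaymath}
Each takes finitely many values. Choose a ring $R$ containing these values and having a good prime $\fp$, and let $p$ be the prime number in $\fp$. Put
\begin{displaymath}
\alpha=\iota^{\otimes p}(D_p), \qquad \beta=\epsilon m_p \rho^{\otimes p}.
\end{displaymath}
These are functions on $X^p$ that are invariant under $G$ and $\sigma$. They are built from the five kernels by composition and tensor product, so they take values in $R$. Equation \eqref{eq:four} gives
\begin{equation} \label{eq:integrals}
\int_{X^p} w^{\otimes p} \alpha = 1, \qquad
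\int_{X^p} \beta\, u^{\otimes p} = 1, \qquad
\int_{X^p} \beta \alpha = d^{p-1}.
\end{equation}
Let $a(x)=\alpha(x,\ldots,x)$ and $b(x)=\beta(x,\ldots,x)$. Applying Lemma~\ref{lem:congruence}(a) to \eqref{eq:integrals}, we find
\begin{equation} \label{eq:diagonal}
\int_X w^p a \equiv 1, \qquad \int_X b\, u^p \equiv 1, \qquad \int_X ba \equiv d^{p-1}.
\end{equation}

\begin{lemma} \label{lem:key-1}
For every $x \in X$ we have $a(x) \equiv \int_X e(x,y)^p a(y)\, dy$.
\end{lemma}

\begin{proof}
Evaluating the identity $e^{\otimes p} \alpha=\alpha$ at $(x,\ldots,x)$ gives
\begin{displaymath}
a(x)=\int_{X^p} e(x,y_1) \cdots e(x,y_p)\, \alpha(y_1,\ldots,y_p)\, dy.
\end{displaymath}
The integrand is invariant under $\sigma$, and under $G(B)$, where $B$ is the set of coordinates of $x$. So Lemma~\ref{lem:congruence}(a) applies.
\end{proof}

The next lemma is where connectedness enters.

\begin{lemma} \label{lem:key-2}
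For every $x \in X$ we have $a(x) \equiv u(x)^p$.
\end{lemma}

\begin{proof}
Let $O$ be a $G$-orbit on $X$, with indicator function $1_O \in \Gamma(\sC(X))$. Then $\rho(1_O)$ belongs to $\Gamma(K)$, so it is the multiple $\epsilon\rho(1_O)$ of the unit. Applying $\iota$ gives
\begin{displaymath}
\int_O e(x,y)\, dy = u(x) \int_O w(y)\, dy.
\end{displaymath}
Raise this to the $p$th power, and use Lemma~\ref{lem:congruence}(b) on each side. We obtain
\begin{displaymath}
\int_O e(x,y)^p\, dy \equiv u(x)^p \int_O w(y)^p\, dy.
\end{displaymath}
The function $a$ is constant on $O$. Multiply by its value there, and sum over $O$. The left side becomes congruent to $a(x)$ by Lemma~\ref{lem:key-1}, and the right side to $u(x)^p$ by the first congruence in \eqref{eq:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemma~\ref{lem:key-2} and \eqref{eq:diagonal},
\begin{displaymath}
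d^{p-1} \equiv \int_X ba \equiv \int_X b\, u^p \equiv 1.
\end{displaymath}
Hence $d \ne 0$.
\end{proof}

\subsection{Theorem~\ref{thm:A}}

It remains only to put a simple algebra in the setting of the key result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K$ be a simple algebra. It is a connected Frobenius algebra by Proposition~\ref{prop:simple-frob}, and it is a summand of some $\sC(X)$.

In case (i), take $\Omega=X$. Then $\mu$ is arithmetic with respect to $\Omega$ by Proposition~\ref{prop:arith}(a).

In case (ii), the set $\Omega$ is given. There is a surjection $X' \to X$, where $X'$ is a disjoint union of orbits on powers of $\Omega$. The pull-back map $\sC(X) \to \sC(X')$ is a monomorphism, since pulling back kernels along a surjection is injective. It splits because $\cC$ is semi-simple. As $\sC(X')$ is a summand of the object attached to an $\Omega$-set, so is $K$.

In both cases Theorem~\ref{thm:key} shows that $\dim K \ne 0$. Thus $K$ is \'etale by Proposition~\ref{prop:frob}(c).
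\end{proof}

\subsection{Theorem~\ref{thm:B}}

We apply Theorem~\ref{thm:A} to quotients of $A \otimes \sC(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N$ be the intersection of the kernels of all homomorphisms from $A$ to \'etale algebras. Since $A$ has finite length, finitely many homomorphisms suffice. Taking their product, $N$ is the kernel of a single homomorphism $A \to E$ with $E$ \'etale. This proves (a).

Put $P=\Gamma(A \otimes \sC(X))$ and $I=\Gamma(N \otimes \sC(X))$. The ring $P/I$ embeds in $\Gamma(E \otimes \sC(X))$, which is reduced by Lemma~\ref{lem:etale}. So $I$ contains the nilradical of $P$.

Suppose that $I$ is larger. As $P$ is finite dimensional, $I$ then contains an idempotent $f \ne 0$. The non-zero algebra $f \cdot (A \otimes \sC(X))$ has a simple quotient $K$, and $K$ is \'etale by Theorem~\ref{thm:A}. The composite $A \to A \otimes \sC(X) \to K$ kills $N$, by the definition of $N$. Hence $A \otimes \sC(X) \to K$ kills the ideal generated by $N$, which is $N \otimes \sC(X)$. But it takes $f$ to $1$. This contradiction proves (b).

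Finally, $N^*$ is a summand of some $\sC(X)$. So $N=0$ if and only if $\Gamma(N \otimes \sC(X))=0$ for all $X$. This gives the last assertion.
\end{proof}

\subsection{Theorem~\ref{thm:C}}

Now let $\cC$ be any semi-simple pre-Tannakian category of characteristic $p$, and let $K$ be a simple algebra in $\cC$. By Proposition~\ref{prop:simple-frob}, the results of \S \ref{s:frob} apply to $K$.

\begin{lemma} \label{lem:cyclic}
If $F \in \End(X^{\otimes p})$ commutes with $\sigma$, then $\tr(\sigma F)=\tr(F)$.
\end{lemma}

\begin{proof}
We have $(\sigma-1)^p=0$. Thus $(\sigma-1)F$ is nilpotent, and has trace zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Let $M$ be a simple $K$-module, so that $\End_K(M)=k$. Choose a simple summand $L$ of the underlying object, and let $c$ be a projection onto $L$ divided by $\dim L$. Then $\tr(c)=1$, and we may form $z$ and $F_p$ as in \S \ref{ss:trace}. Proposition~\ref{prop:trace} and Lemma~\ref{lem:cyclic} give
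\begin{displaymath}
z^{p-1}=\tr(\sigma F_p)=\tr(F_p)=1.
\end{displaymath}
So $z \ne 0$, and $M$ is a summand of the free module $K \otimes M$. Free modules are projective, because $\cC$ is semi-simple. Thus all simple modules are projective. Since modules have finite length, the category of modules is semi-simple.

Every module is now a summand of a free module, and so has a dual with respect to $\otimes_K$. The endomorphism ring of the unit is $\Gamma(K)=k$. The category of modules is therefore pre-Tannakian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
Suppose $\bone$ has multiplicity one in $\Psi^p(K)$. Let $V=\Gamma(K^{\otimes p})$. Since $\Gamma$ is exact, the space
\begin{displaymath}
\Gamma(\Psi^p K) = V^{\sigma}/(1+\sigma+\cdots+\sigma^{p-1})V
\end{displaymath}
is one dimensional. The functionals $\epsilon^{\otimes p}$ and $\epsilon m_p$ are $\sigma$-invariant, so they descend to it. By \eqref{eq:four}, the first takes the value~1 on both $1^{\otimes p}$ and $D_p$, and so these have the same class. Applying the second gives $d^{p-1}=1$. Thus $K$ is \'etale by Proposition~\ref{prop:frob}(c).

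Next suppose $K$ is \'etale, so that $d \ne 0$. Multiplication by $D_p$ on $K^{\otimes p}$ is $\delta_p m_p$. By Proposition~\ref{prop:frob}(b), the element $f_0=d^{1-p}D_p$ is an idempotent with $m_p(f_0)=1$. The summand $f_0 K^{\otimes p}$ is isomorphic to $K$, and $\sigma$ acts trivially on it. So it contributes $K$ to $\Psi^p(K)$.

Let $f$ be a primitive idempotent of $V$ orthogonal to $f_0$. Then $m_p(f)=0$. The trace of $\sigma f$ on $K^{\otimes p}$ is the trace of $m_p(f)$ on $K$, and so vanishes. If $\sigma$ fixed $f$, then Lemma~\ref{lem:cyclic} would give $\tr(f)=0$, contrary to Lemma~\ref{lem:etale}. Thus $\sigma$ permutes these idempotents freely. It follows that $(1-f_0)K^{\otimes p}$ is a direct sum of $p$ objects that $\sigma$ permutes cyclically, and it contributes nothing to $\Psi^p(K)$. Hence $\Psi^p(K) \cong K$.

Finally, if $\Psi^p(K) \cong K$ then $\bone$ has multiplicity one in $\Psi^p(K)$, since $\Gamma(K)=k$.
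\end{proof}

\section{Some comments on characteristic 0} \label{s:char0}

We have not answered Question~\ref{q:char0}, but the trace formula does constrain a counterexample. The second part of the following proposition is a version of the argument of Etingof and Penneys \cite{EP}.

\begin{proposition}
Let $K$ be a simple algebra in a semi-simple pre-Tannakian category of characteristic~0, and suppose $K$ is not exact. Then:
\begin{enumerate}[(a)]
\item Every $K$-module has dimension~0.
\item If $M$ is a simple module that is not projective, then $k[\fS_n] \to \End(M^{\otimes n})$ is injective for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any module $M$, form the map $s$ of \S \ref{ss:trace} with $c=\id_M$. Its composition with the action map is $d \cdot \id_M$. If $d$ were non-zero, every module would be projective, so $d=0$. Hence $D_2^2=dD_2=0$. By Proposition~\ref{prop:frob}(a), the trace of $a \in K$ on $M$ is $(\dim M)\epsilon(a)$. So the trace of the nilpotent operator $D_2$ on $M^{\otimes 2}$ is $(\dim M)^2$, which proves (a).

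In (b), choose $c$ with $\tr(c)=1$. We must have $z=0$. By Proposition~\ref{prop:trace}, the functional $f \mapsto \tr(fF_n)$ takes the value~1 on the identity and vanishes on all other permutations. So the permutations are linearly independent in $\End(M^{\otimes n})$.
\end{proof}

In characteristic $p$, the functional in this proof would be non-zero on $\sigma-1$, which Lemma~\ref{lem:cyclic} forbids. In characteristic~0 the algebra $k[\fS_n]$ is semi-simple, and we see no contradiction. Settling Question~\ref{q:char0} appears to require either a substitute for the cyclic shift or a new category of super-exponential growth.

\end{document}
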